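# Large deviations for the number of real zeros of elliptic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_n$ be the number of real zeros of an elliptic polynomial of degree $n$ whose coefficients are i.i.d. with mean zero and variance one. We prove that $\mathbb P(N_n=k)=\exp(-\sqrt n\,I(k/\sqrt n)+o(\sqrt n))$ for $k\equiv n \pmod 2$, where the rate function $I$ does not depend on the law of the coefficients. For laws without atoms this holds for all $k=O(\sqrt n)$, which confirms a scaling form predicted by Schehr and Majumdar. For an arbitrary law it holds from $k=0$ up to a threshold beyond the mean. In particular, the exponent of the probability of having no real zero is universal. We also show that the formula fails in the far upper tail for every discrete law, because zeros can accumulate at distance about $n^{-1/4}$ from the origin. On intervals that stay away from this scale and its reciprocal, universality holds for every law. The lower tail of Weyl polynomials is treated as well.

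## 1. Introduction and main results

### 1.1. Background

Let $\omega_0,\omega_1,\dots$ be independent copies of a real random variable $\omega$ with $\mathbb E[\omega]=0$ and $\mathbb E[\omega^2]=1$. No further moment is assumed in this paper. The elliptic and Weyl polynomials are
$$P_n(x)=\sum_{j=0}^n\omega_j\sqrt{\binom nj}\,x^j,\qquad W_n(x)=\sum_{j=0}^n\omega_j\frac{x^j}{\sqrt{j!}}.$$
We write $N_n(a,b)$ for the number of zeros of $P_n$ in $(a,b)$, counted with multiplicity, and $N_n=N_n(\mathbb R)$.

For Gaussian $\omega$, the typical behavior of $N_n$ is well understood. Its mean is $\sqrt n$ (Edelman and Kostlan [13]), its variance is of order $\sqrt n$ (Bleher and Di [7]), and it is asymptotically normal (Dalmao [9], Ancona and Letendre [4]). N. Nguyen [19] showed that its $k$th cumulant is $\beta_k\sqrt n+O(1)$, and asked how far the Gaussian theory extends to other laws. For general laws, the mean and the local correlations are universal (Tao and Vu [21], Flasche and Kabluchko [14]). The variance and the central limit theorem for Weyl polynomials with subgaussian coefficients are studied in [1, 3].

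These cumulants were considered earlier by Schehr and Majumdar [20], whose aim was the whole distribution. For Gaussian elliptic and Weyl polynomials, they predicted that the probability of having exactly $k$ real zeros has the form
$$\exp\big(-\sqrt n\,\varphi(k/\sqrt n)\big),\tag{1.1}$$
and they made a similar prediction for intervals. The Gaussian case $k=0$ was proved by Dembo and Mukherjee [10, Remark 1.9] for $P_n$, and by Can and Pham [8] for $W_n$.

For other values of $k$, concentration bounds without sharp constants are available. Basu, Dembo, Feldheim, and Zeitouni [5] obtained them for stationary Gaussian processes. Aguirre, H. Nguyen, and Wang [2] obtained them for elliptic and Weyl polynomials under stronger assumptions on $\omega$.

Universality of the exponent at $k=0$ is known for polynomials of Kac type, by Dembo, Poonen, Shao, and Zeitouni [11] and Ghosal and Mukherjee [15]. In that model the probabilities are only polynomially small. We know of no earlier sharp exponent for $P_n$ or $W_n$ with non-Gaussian coefficients, and of no proof of (1.1) even for Gaussian coefficients.

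We prove (1.1) for elliptic polynomials and study how it depends on the law of $\omega$.

### 1.2. Real zeros of elliptic polynomials

Let $W(z)=\sum_{j\ge0}\xi_jz^j/\sqrt{j!}$, where the $\xi_j$ are independent standard Gaussian variables. Let $N_W(R)$ be the number of zeros of $W$ in $[0,R]$. Its mean is $R/\pi$. With $R$ running over the integers, define for $x\ge0$
$$I_0(x)=-\lim_{\varepsilon\downarrow0}\limsup_{R\to\infty}\frac\pi R\log\mathbb P\Big(\Big|\frac{\pi N_W(R)}R-x\Big|<\varepsilon\Big),$$
$$\Lambda(\lambda)=\sup_{x\ge0}\,(\lambda x-I_0(x)),\qquad I(x)=\sup_{\lambda\in\mathbb R}\,(\lambda x-\Lambda(\lambda)).$$
Thus $I$ is the closed convex envelope of $I_0$. We also put
$$\theta_\infty=-\lim_{R\to\infty}\frac1R\log\mathbb P(N_W(R)=0).$$
This limit exists by Slepian's inequality and subadditivity.

**Theorem 1.1 (The rate function).** *The function $I$ is finite, continuous, and convex on $[0,\infty)$, and it vanishes only at $x=1$. Moreover, $I(0)=\pi\theta_\infty$, $I'(1+)=0$, and $I(x)/x\to\infty$ as $x\to\infty$.*

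**Theorem 1.2 (Universal large deviations).** *For every $\omega$ there is $x_*\in(1,\infty]$ such that, for each $x<x_*$,*
$$\mathbb P(N_n=k)=\exp\Big(-\sqrt n\,I\big(k/\sqrt n\big)+o(\sqrt n)\Big)\tag{1.2}$$
*uniformly for $0\le k\le x\sqrt n$ with $k\equiv n\pmod 2$. If $\omega$ has no atoms, then $x_*=\infty$.*

In particular, for every $\omega$ and even $n$,
$$\mathbb P(P_n\text{ has no real zero})=e^{-(\pi\theta_\infty+o(1))\sqrt n}.$$
The next result shows that the threshold $x_*$ cannot be removed.

**Theorem 1.3 (The upper tail).**

1. *If $\omega$ has no atoms, then $n^{-1/2}\log\mathbb P(N_n\ge x\sqrt n)\to-I(x)$ for every $x\ge1$.*
2. *Suppose that $\omega$ has at least two atoms, or an atom at $0$. Then there are $c,C>0$ such that, for each $x\ge2$ and all large $n$,*
$$e^{-Cx\sqrt n}\le\mathbb P(N_n\ge x\sqrt n)\le e^{-cx\sqrt n}.\tag{1.3}$$
*For these laws, the conclusion of Theorem 1.2 is false for large $x$.*

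So the whole rate function is universal for every continuous law and for no discrete law. In particular, random signs produce very many real zeros exponentially more often than Gaussian coefficients do. In the case of two atoms, the additional zeros that we construct have modulus of order $n^{-1/4}$. The following theorem shows that this is the critical scale.

**Theorem 1.4 (Intervals).** *Let $0<a<b<\infty$ depend on $n$. Assume that $n^{1/4}a\to\infty$, that $n^{-1/4}b\to0$, and that $\arctan b-\arctan a$ is bounded away from zero. Put $E_n=\frac{\sqrt n}\pi(\arctan b-\arctan a)$. For every $\omega$ and every $M$,*
$$\mathbb P(N_n(a,b)=k)=\exp\big(-E_nI(k/E_n)+o(\sqrt n)\big)$$
*uniformly for $0\le k\le M\sqrt n$.*

Three questions remain open. We do not decide whether $x_*=\infty$ when $\omega$ has exactly one atom and this atom is nonzero. We do not compute the rate beyond $x_*$ for discrete laws. Finally, we expect, but do not prove, that $\Lambda$ is analytic at $0$ with $\Lambda^{(k)}(0)=\beta_k$.

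### 1.3. Real zeros of Weyl polynomials

**Theorem 1.5 (Weyl polynomials).** *Put $E_n=2\sqrt n/\pi$. For every $\omega$,*
$$\mathbb P(W_n\text{ has exactly }k\text{ real zeros})=\exp\big(-E_nI(k/E_n)+o(\sqrt n)\big)$$
*uniformly for $0\le k\le E_n$ with $k\equiv n\pmod2$. In particular, for even $n$, the probability that $W_n$ has no real zero is $e^{-(2\theta_\infty+o(1))\sqrt n}$.*

### 1.4. Organization of the paper and notational conventions

Section 2 writes $P_n$ as a smoothing of two random walks. Section 3 proves the lower bounds by gluing pieces of these walks, each of which produces an exact number of zeros. Section 4 bounds the number of zeros that lie in overcrowded intervals, and it is there that atoms and heavy tails matter. Section 5 contains the upper bounds and the proofs of Theorems 1.1, 1.2, and 1.4. Theorems 1.3 and 1.5 are proved in Sections 6 and 7.

Several ideas come from earlier work. The stability of transversal zeros is used for concentration in [18] and [2]. Prescribing the extreme coefficients to force a constant sign goes back to [11]. Overcrowding is related to smallness of an analytic function in [17] and [5]. Our small ball estimate follows the Fourier method of Esseen and Halász [16].

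We use two results on $N_W(R)$.

* **(CLT)** The variable $(N_W(R)-R/\pi)/\sqrt R$ converges in law to a nondegenerate centered normal variable ([12]; see also [19, Corollary 1.17]).
* **(EC)** For every $\varepsilon>0$ there is $c>0$ such that $\mathbb P(|N_W(R)-R/\pi|\ge\varepsilon R)\le Ce^{-cR}$ ([5, Theorem 1.1], applied to the covariance $e^{-t^2/2}$).

The letters $c,C$ denote positive constants that may change from line to line. In Sections 2 and 4 and in Lemma 6.1 they are absolute, unless a subscript indicates otherwise. Elsewhere they may depend on the law of $\omega$.

A *window* is an interval $[u,u+1)$ with $u\in\mathbb Z$, intersected with the domain under consideration. For a signed measure or a path $\beta$, we write $\|\beta\|_\Delta$ for the supremum of its absolute increments over subintervals of $\Delta$. Integrals against paths are defined by integration by parts. We put $\|f\|_{C^1}=\max(\sup|f|,\sup|f'|)$.

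## 2. Preliminaries

### 2.1. A random walk representation

Let $T=\pi\sqrt n/2$ and
$$\phi_j(z)=\sqrt{\binom nj}\sin^j\frac z{\sqrt n}\,\cos^{n-j}\frac z{\sqrt n},\qquad X^\pm(z)=\sum_{j=0}^n(\pm1)^j\omega_j\phi_j(z).$$
For $0\le t<T$ we have $X^\pm(t)=\cos^n(t/\sqrt n)\,P_n(\pm\tan(t/\sqrt n))$. Note that $X^\pm(-z)=X^\mp(z)$ and $\phi_{n-j}(T-z)=\phi_j(z)$.

Put $m(t)=n\sin^2(t/\sqrt n)$, so that $m'(t)=\sqrt n\sin(2t/\sqrt n)$ is $2$-Lipschitz. Define $t_j\in[0,T]$ by $m(t_j)=j$, and let $a_j=\phi_j(t_j)\le1$. Set
$$B^\pm=\sum_j(\pm1)^ja_j\omega_j\,\delta_{t_j},\qquad K(z,s)=\Big(\frac{\sin(z/\sqrt n)}{\sin(s/\sqrt n)}\Big)^{m(s)}\Big(\frac{\cos(z/\sqrt n)}{\cos(s/\sqrt n)}\Big)^{n-m(s)},$$
with principal branches for $0\le\operatorname{Re}z\le T$. Then $\phi_j(z)=a_jK(z,t_j)$. For $V\subset[0,T]$ write $X_V^\pm(z)=\int_VK(z,s)\,dB^\pm(s)$, so that $X^\pm=X^\pm_{[0,T]}$. A direct computation gives
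$$\partial_z\log K(z,s)=\frac{2(m(s)-m(z))}{m'(z)},\qquad K(s,s)=1.\tag{2.1}$$
Let $B$ be a two-sided Brownian motion with variance $\sqrt{2/\pi}$ per unit time.

**Lemma 2.1.** *Let $\Delta\subset[0,T]$ be an interval of length at most $2$.*

1. *Let $z=t+iy$ with $t\in[0,T]$ and $|y|\le\sqrt n$, and put $d=\operatorname{dist}(t,\Delta)$. The supremum norm and the total variation of $K(z,\cdot)$ on $\Delta$ are at most $Ce^{2y^2-d^2/5}$.*
2. *We have $a_j^2\asymp1/(1+m'(t_j))$, $\sum_{t_j\in\Delta}a_j^2\le C$, and $\mathbb E\|B^\pm\|_\Delta^2\le C$.*
3. *Fix $\ell$, and let $u\to\infty$ and $T-u\to\infty$. Then $K(u+z,u+s)\to e^{-(z-s)^2}$ locally uniformly, together with all derivatives. The paths $s\mapsto B^\pm([u,u+s))$ on $[0,\ell]$ converge jointly in law, in the uniform norm, to two independent copies of $B$.*

*Proof.* (1) For real $t'\in[0,T]$, the weighted AM–GM inequality gives
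$$K(t',s)\le\cos^n\frac{t'-s}{\sqrt n}\le e^{-(t'-s)^2/2}.$$
The function $K(t',\cdot)$ is unimodal, because its logarithm is concave in $m(s)$.

Define $t'$ by $\cos(2t'/\sqrt n)=\cos(2t/\sqrt n)/\cosh(2y/\sqrt n)$. Differentiating in $y$ shows that $|t'-t|\le|y|$. Moreover,
$$|K(z,s)|=\cosh^{n/2}(2y/\sqrt n)\,K(t',s)\le e^{3y^2/2-(t-s)^2/4}.$$
This controls the modulus and its variation.

Up to a term independent of $s$, the argument of $K(z,s)$ is $m(s)\arg\tan(z/\sqrt n)$. Here $|\arg\tan(z/\sqrt n)|\le\min(\pi/2,\,C|y|/m'(t))$. Since $m'(s)\le m'(t)+2|s-t|$, the argument varies by at most $C(1+|y|+d)$ on $\Delta$. This proves (1).

(2) We have $m'(t_j)=2\sqrt{j(n-j)/n}$. Stirling's formula gives the first claim, and also $a_j^2m'(t_j)\to\sqrt{2/\pi}$ as $\min(j,n-j)\to\infty$. The interval $\Delta$ contains at most $1+2\sup_\Delta m'$ of the points $t_j$, which gives the second claim. The third follows from Doob's inequality.

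(3) The right side of (2.1) equals
$$2\sqrt n\,\sin\frac{s-z}{\sqrt n}\,\sin\frac{s+z}{\sqrt n}\Big/\sin\frac{2z}{\sqrt n}.$$
After the shift by $u$, this tends to $2(s-z)$ locally uniformly for complex $z,s$. The first claim follows. For the second, apply the invariance principle under Lindeberg's condition to the even and the odd indices separately. These two walks are independent and have the same limiting variance, and $B^\pm$ are their sum and difference. ∎

By summation by parts,
$$|X_\Delta^\pm(t)|\le C\|B^\pm\|_\Delta\,e^{-\operatorname{dist}(t,\Delta)^2/6}.\tag{2.2}$$
By Cauchy's estimate, the derivative satisfies the same bound for $1\le t\le T-1$. These bounds hold for any path in place of $B^\pm$, and also for the kernel $e^{-(t-s)^2}$.

We treat Theorems 1.2 and 1.4 together.

* In the *whole line case*, $N=N_n$, $E_n=\sqrt n$, and $S=[0,T]$. Both signs $\pm$ are used.
* In the *interval case*, $N=N_n(a,b)$, $E_n$ is as in Theorem 1.4, and $S=(\sqrt n\arctan a,\sqrt n\arctan b)$. Only the sign $+$ is used. Here $\operatorname{dist}(S,\{0,T\})/n^{1/4}\to\infty$.

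### 2.2. The Gaussian limit

Let $G_V(t)=\int_Ve^{-(t-s)^2}dB(s)$ and $G=G_{\mathbb R}$. The process $G$ is stationary with covariance $e^{-t^2/2}$, so it has the law of $e^{-t^2/2}W(t)$.

Call $f$ *$\delta$-regular* on a compact interval if $\max(|f|,|f'|)>\delta$ there and $|f|>\delta$ at the endpoints. In that case, a perturbation $h$ with $\|h\|_{C^1}\le\delta$ does not change the number of zeros. Indeed, for $0\le u\le1$ the function $f+uh$ has no multiple zero and no zero at an endpoint. We write
$$\delta_g=e^{-g^2/10}.$$

**Lemma 2.2.** *Let $g$ be large.*

1. *Let $Q$ be an interval of length at most $g^3$, and let $V$ be an interval containing its $g$-neighborhood. Outside an event of probability $e^{-cg^2}$, the function $G$ is $2\delta_g$-regular on $Q$ and $\|G-G_V\|_{C^1(Q)}\le\delta_g$. Then $G_V$ is $\delta_g$-regular on $Q$ and has as many zeros there as $G$.*
2. *The probability that $G$ has more than $Cg^{7/5}$ zeros in a given interval of length $2g$ is at most $e^{-cg^{8/5}}$.*
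3. *The function $I_0$ is finite on $[0,\infty)$. Moreover, $I_0(1)=0$ and $I_0(0)\le\pi\theta_\infty<\infty$.*

*Proof.* (1) Put $\delta=\delta_g$. By (2.2), $\mathbb E\|G-G_V\|_{C^1(Q)}\le Ce^{-g^2/6}$, so Markov's inequality gives the approximation.

Outside an event of probability $Cg^3\delta^{1/2}$, we have $|G''|\le\delta^{-1/2}$ on $Q$. Suppose that this holds and that $|G|,|G'|\le2\delta$ at some point of $Q$. Then $|G|\le3\delta$ and $|G'|\le3\delta^{1/2}$ at a point of a fixed $\delta$-net. This has probability at most $Cg^3\delta^{-1}\delta^{3/2}$. The endpoints contribute at most $C\delta$.

(2) Let $L=g^{2/5}$. Outside an event of probability $e^{-L^4}$, we have $|\xi_j|\le2^je^{L^2}$ for all $j$, and hence $|W|\le e^{CL^2}$ on $|z|\le4L$.

Suppose in addition that $W$ has at least $C'L^2$ zeros in $[-L,L]$. Dividing them out and using the maximum principle gives $|W|\le e^{CL^2}(2/3)^{C'L^2}\le e^{-L^2}$ on $|z|\le L$, if $C'$ is large. Cauchy's estimate then gives $|\xi_j|\le e^{-L^2}$ for all $j\le L^2$, an event of probability at most $e^{-L^4}$. To conclude, cover the given interval by $O(g/L)$ intervals of length $2L$ and use stationarity.

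(3) Fix $x\ge0$ and a small $\eta>0$. With probability at least $e^{-C_{x,\eta}R}$, we have $\|dB-\cos(xs)\,ds\|_\Delta<\eta$ for every window $\Delta\subset[-R,2R]$. Apply (2.2), and apply (1) with $g=R$. After removing an event of probability $e^{-cR^2}$, the function $G$ is within $C\eta$ of $\sqrt\pi e^{-x^2/4}\cos(xt)$ in $C^1[0,R]$. It then has $xR/\pi+O(1)$ zeros, and none if $x=0$. Thus $I_0(x)$ and $\theta_\infty$ are finite. The remaining claims follow from (CLT) and the definitions. ∎

Consequently $I$ is finite, convex, and continuous on $[0,\infty)$, with $I(1)=0$. Also $\Lambda(\lambda)\ge\lambda$.

## 3. Lower bounds

Replacing $\omega$ by $-\omega$ if necessary, we fix points $\alpha>0>\alpha'$ in the support of $\omega$ with $\alpha\ge|\alpha'|$. Put $\alpha_j=\alpha'$ if $j\equiv3\pmod4$, and $\alpha_j=\alpha$ otherwise.

### 3.1. Positivity near the origin and infinity

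**Lemma 3.1.** *There is $c_0\in(0,1/4]$ with the following property. Let $h$ be a positive multiple of $4$, and let $U=\sqrt{h+1/2}$. There is $\varepsilon>0$ such that, if $|\omega_j-\alpha_j|<\varepsilon$ for all $j\le h$ and $n$ is large, then*
$$X^\pm_{[0,U]}\ge0\ \text{ on }[0,T],\qquad X^\pm_{[0,U]}\ge c_0\ \text{ on }[0,U].$$

*Proof.* The logarithm of an exponential random variable is infinitely divisible. Hence there is a random variable $Z>0$ with $\mathbb E[Z^j]=\sqrt{j!}$ for all $j$ (see Berg [6]). The Taylor polynomials of even degree of the exponential function are positive on $\mathbb R$. Therefore
$$e(y):=\sum_{j\le h}\frac{y^j}{\sqrt{j!}}=\mathbb E\sum_{j\le h}\frac{(yZ)^j}{j!}>0\qquad(y\in\mathbb R).$$
Let $e_r(y)$ be the part of this sum with $j\equiv r\pmod4$, and let $p(y)=\sum_{j\le h}\alpha_jy^j/\sqrt{j!}$. For $y\ge0$,
$$p(y)\ge\alpha e(-y)+2\alpha e_1(y),\qquad p(-y)\ge\alpha e(-y)+\alpha e_3(y).$$
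Thus $p>0$ on $\mathbb R$.

If $0\le y\le1/2$, then $e(-y)\ge1/2$. If $1/2\le y\le U$, then $e^{-y^2/2}e_r(y)$ is at least the mass that the Poisson law with mean $y^2$ gives to $\{j\le h:j\equiv r \pmod 4\}$. This mass is bounded below by an absolute constant. Hence $e^{-y^2/2}p(y)\ge2c_0$ for $|y|\le U$, with $c_0$ independent of $h$.

For large $n$, we have $t_j\le U$ exactly when $j\le h$. Then $X^\pm_{[0,U]}(t)$ is $\cos^n(t/\sqrt n)$ times a polynomial in $y=\pm\sqrt n\tan(t/\sqrt n)$ whose coefficients are close to those of $p$. Positivity on $\mathbb R$ is an open condition on polynomials of exact even degree $h$, and the lemma follows. ∎

The same condition on $\omega_n,\dots,\omega_{n-h}$ gives the corresponding bounds at the other end, for $X^+_{[T-U,T]}$ and $(-1)^nX^-_{[T-U,T]}$.

### 3.2. Tiles

We fix a small $\eta>0$, then a large $g_0$, and then a large $h$, which determines $U$. All three depend only on $\omega$. For $\sigma=\pm1$, a path $\beta$ is *$\sigma$-flat* on $\Delta$ if $\|d\beta-\sigma\,ds\|_\Delta<\eta$. For a path on $[0,\ell]$, put $\mathcal G\beta(t)=\int_0^\ell e^{-(t-s)^2}d\beta(s)$.

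Let $g\ge g_0$, $4g<\ell\le g^3$, and $k\ge0$ be integers, and let $\sigma,\sigma'$ be signs. The *tile* with these parameters is the set $\mathcal U$ of paths $\beta$ on $[0,\ell]$ such that:

* $\beta$ is $\sigma$-flat on each window of $[0,2g]$ and $\sigma'$-flat on each window of $[\ell-2g,\ell]$;
* $\|\beta\|_\Delta<g^3$ for every window $\Delta$;
* $\mathcal G\beta$ is $\delta_g$-regular on the *core* $[g,\ell-g]$ and has exactly $k$ zeros there.

A tile is open in the uniform norm. Its *density* and *cost* are
$$x(\mathcal U)=\frac{\pi k}\ell,\qquad\gamma(\mathcal U)=-\frac\pi\ell\log\mathbb P(B\in\mathcal U).$$

**Lemma 3.2.** *Fix finitely many tiles and one of the walks $B^\pm$. Let $V\subset[U,T-U]$ be an interval of length at least $2$, cut into consecutive pieces. Suppose that on each piece either the translated walk belongs to one of the tiles, or the piece has length in $[1,2]$ and the walk is flat on it. Suppose also that signs agree at all junctions. For large $n$:*

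1. *On the core of each tile, $X_V$ is within $\delta_g/2$ in $C^1$ of the corresponding translate of $\mathcal G\beta$.*
2. *Let $t\in[0,T]$ lie in no core, and let $\sigma$ be the sign of the nearest flat piece or flat end of a tile. Then $\sigma X_V(t)\ge-c_0/2$. If $\operatorname{dist}(t,V)\le1/10$, then $\sigma X_V(t)\ge1/4$.*

*Proof.* Cut the tiles into windows. Flat pieces have norm at most $3$. Any other window lies in the middle part of a tile with some parameter $g'$. It is at distance $d\ge g'$ from every point outside the core of that tile, so its norm is at most $d^3$.

For (1), the bound (2.2) shows that the pieces outside the given tile contribute at most $C\sum_{d\ge g}(3+d^3)e^{-d^2/6}\le\delta_g/4$ on its core. By Lemma 2.1(3), the tile itself contributes $\mathcal G\beta+o(1)$.

For (2), let $V'$ be the maximal run of flat pieces and flat ends that is nearest to $t$. The rest of $V$ is at distance at least $g_0$ from $t$. Hence
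$$\sigma X_V(t)\ge\int_{V'}K(t,s)\,ds-C\eta-C\sum_{d\ge g_0}(3+d^3)e^{-d^2/6}.$$
We choose $\eta$ and $g_0$ so that the two error terms add up to at most $c_0/2$. The integral is nonnegative. By Lemma 2.1(3), it exceeds $1/2$ when $\operatorname{dist}(t,V)\le1/10$ and $U$ is large. ∎

**Lemma 3.3.** *Let $\varepsilon>0$ and $x\ge0$. For each of the following conditions there is a tile with signs $(+,+)$ that satisfies it:*

1. *$|x(\mathcal U)-x|<\varepsilon$ and $\gamma(\mathcal U)<I_0(x)+\varepsilon$;*
2. *$x(\mathcal U)=0$ and $\gamma(\mathcal U)<\pi\theta_\infty+\varepsilon$;*
3. *$x(\mathcal U)>1$ and $\gamma(\mathcal U)<\varepsilon(x(\mathcal U)-1)$.*

*There are also tiles of finite cost with $k=1$ and signs $(+,-)$ or $(-,+)$. We call them kinks.*

*Proof.* Let $R$ and $g$ be large, with $R^{2/5}\le g\le2R^{2/3}$. Put $\ell=R+6g$, $Q=[3g,\ell-3g]$, and $H=G_{[2g,\ell-2g]}$. Let $F$ be the event that $B$ is $+$-flat on the $4g$ outer windows. Then $\mathbb P(F)\ge e^{-Cg}$, and $F$ is independent of $H$. By Lemma 2.2, the following hold outside an event of probability $e^{-cg^{8/5}}$:

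* all window norms are less than $g^3$;
* $\mathcal GB$ is $\delta_g$-regular on the core and has as many zeros there as $G$;
* $H$, $G$, and $\mathcal GB$ have equally many zeros in $Q$;
* $G$ has at most $Cg^{7/5}$ zeros in the rest of the core.

Let $\mathcal K\subset[0,R^2]$ be a set of integers. By the pigeonhole principle, there is a tile with $k\in\mathcal K+[0,Cg^{7/5}]$ and
$$\mathbb P(B\in\mathcal U)\ge R^{-3}\Big(e^{-Cg}\,\mathbb P(N_W(R)\in\mathcal K)-2e^{-cg^{8/5}}\Big).\tag{3.1}$$

For (1), take $g=\lceil R^{2/3}\rceil$. Then $g^{7/5}=o(R)$ and $R=o(g^{8/5})$, so the claim follows from (3.1) and the definition of $I_0$.

For (3), take $g=\lceil R^{2/5}\rceil$ and $\mathcal K=[R/\pi+\sqrt R,R]\cap\mathbb Z$. By (CLT) and (3.1), $\gamma(\mathcal U)\le CR^{-3/5}$, while $x(\mathcal U)\ge1+R^{-1/2}$.

For (2), take $g=\lceil R^{2/3}\rceil$ and let $f(t)=\int_{[0,2g]\cup[\ell-2g,\ell]}e^{-(t-s)^2}ds$. Consider the events
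$$F_1=\{H>0\text{ on }Q\},\qquad F_2=\{H+f>1\text{ on }[g,3g]\cup[\ell-3g,\ell-g]\}.$$
We have $\mathbb P(F_1)\ge e^{-(\theta_\infty+o(1))R}$. The event $F_2$ occurs if $B$ is $+$-flat on the windows of $[2g,4g]\cup[\ell-4g,\ell-2g]$ and all window norms are less than $g^3$. Hence $\mathbb P(F_2)\ge e^{-Cg}$.

The covariance of $H$ is nonnegative, so Slepian's inequality gives $\mathbb P(F_1\cap F_2)\ge\mathbb P(F_1)\mathbb P(F_2)$. On $F$ we have $|\mathcal GB-H-f|\le C\eta<1$. Thus on $F\cap F_1\cap F_2$, outside the exceptional event, $B$ belongs to the tile with $k=0$. This proves (2).

Finally, let $\ell=6g$, and let $\beta$ have slope $1$ on $[0,3g]$ and slope $-1$ afterwards. On the core, $\mathcal G\beta(t)=-2\int_0^{t-3g}e^{-v^2}dv+o(1)$ in $C^1$ as $g\to\infty$. So the tile with signs $(+,-)$ and $k=1$ is an open set containing a continuous path, and it has positive probability. Its negative has signs $(-,+)$. ∎

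### 3.3. Prescribing the number of zeros

**Proposition 3.4.** *Let $k/E_n\to x$, with $k\equiv n\pmod2$ in the whole line case. Let $\mathcal U_i$ be finitely many tiles with signs $(+,+)$. Let $p_i>0$ satisfy $\sum p_i<1$ and $\sum p_ix(\mathcal U_i)=x$. Then*
$$\liminf_{n\to\infty}\frac1{E_n}\log\mathbb P(N=k)\ge-\sum_ip_i\gamma(\mathcal U_i)-C\Big(1-\sum_ip_i\Big).\tag{3.2}$$
*Consequently, the left side is at least $-I(x)$ if $x>0$, and at least $-\pi\theta_\infty$ if $x=0$.*

*Proof.* Consider first the whole line case. Let $\ell_i$ and $k_i$ be the parameters of $\mathcal U_i$. Choose integers $n_i=(p_i+o(1))T/\ell_i$ such that $k'=k-2\sum n_ik_i$ is nonnegative. Then $k'=o(\sqrt n)$ and $k'\equiv n\pmod2$.

Impose the conditions of Lemma 3.1 at both ends, and let $V=(U,T-U)$. Inside $V$, at distance at least $\log n$ from its endpoints, we prescribe the following consecutive pieces.

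* For each $i$, there are $n_i$ pieces on which both $B^+$ and $B^-$ belong to $\mathcal U_i$.
* After them come $k'$ pieces on which $B^-$ runs through kinks of alternating signs, starting with $(+,-)$, while $B^+$ is $+$-flat on each window.

There is room for these pieces because $\sum p_i<1$. We cut the rest of $V$ into pieces of length in $[1,2]$ and require both walks to be flat there, with matching signs. At the right end of $V$ the signs of $B^+$ and $B^-$ are $+$ and $(-1)^n$, which agree with Lemma 3.1.

The contribution of each end is $o(1)$ in $C^1$ at distance at least $\log n$ from that end. Closer to the end, it has the sign of the neighboring flat pieces. By Lemmas 3.1 and 3.2, the functions $X^\pm$ have no zeros outside the cores, and they have the prescribed number of zeros in each core. Hence $N_n=k$.

Different pieces involve different coefficients. By Lemma 2.1(3) and the portmanteau theorem, a piece of type $i$ has probability at least $\mathbb P(B\in\mathcal U_i)^2-o(1)$. Since $U$ is large, each of the other pieces has probability at least $c$. So do the two ends. Multiplying these probabilities gives (3.2).

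In the interval case, let $V$ be the $n^{1/5}$-neighborhood of $S$, and constrain only $B^+$. Place $n_i=(p_i+o(1))|S|/\ell_i$ tiles of type $i$ and $k-\sum n_ik_i$ kinks inside $S$, and fill the rest of $V$ with flat pieces. For $t_j\notin V$ we only require $|\omega_j|\le n$. This has probability tending to one, and it makes the contribution of these coefficients $o(1)$ in $C^1(S)$. The same argument gives (3.2).

Let $x>0$, and take $x'>x$ close to $x$. There is a convex combination $x'=\sum p_i'x_i$ for which $\sum p_i'I_0(x_i)$ is close to $I(x')$. Choose tiles by Lemma 3.3(1), and multiply the weights $p_i'$ by $x/\sum p_i'x(\mathcal U_i)$, a number slightly less than $1$. Then (3.2) and the continuity of $I$ give the bound $-I(x)$. For $x=0$, use the tile of Lemma 3.3(2) with weight tending to $1$. ∎

## 4. Overcrowding

Let $\varrho_n=\frac12n^{1/3}$ in the whole line case, and $\varrho_n=\frac12\min(n^{1/3},\operatorname{dist}(S,\{0,T\}))$ in the interval case. Put $M_n=\varrho_nn^{1/4}$. Then $M_n/\sqrt n\to\infty$ and $\sqrt{M_n}=o(\varrho_n)$.

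Given a large $L_0$, let $\mathcal D$ be the family of closed dyadic subintervals $J$ of $[0,T]$ whose length $L=L_J$ satisfies $L_0\le L<2\sqrt{M_n}$. Call $J\in\mathcal D$ *crowded* if it meets $S$ and $X^+$ or $X^-$ has at least $\kappa L^2$ zeros in $J$. The absolute constant $\kappa$ is chosen in Lemma 4.3.

Let $N^{\rm cr}$ be the total number of zeros of $X^+$ and $X^-$ in the union of the crowded intervals. In each window, each of $X^\pm$ has at most $\kappa_0:=8\kappa L_0^2$ other zeros in $S$. Let $\mathcal B$ be the $\sigma$-field generated by the $\omega_j$ with $n^{1/3}\le t_j\le T-n^{1/3}$.

**Proposition 4.1.** *There is $\lambda_*\in(0,\infty]$ with the following property. Let $0<\lambda<\lambda_*$ and $\lambda',\varepsilon>0$. If $L_0$ is large enough, then for all large $n$ there are random variables $Y,Y'\ge0$ such that*
$$2\min(N^{\rm cr},M_n)\le Y+Y',\qquad\mathbb E[e^{\lambda Y}\mid\mathcal B]\le e^{\varepsilon\sqrt n},\qquad\mathbb E[e^{\lambda'Y'}]\le e^{\varepsilon\sqrt n}.$$
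*One may take $\lambda_*=\infty$ if $\omega$ has no atoms, and for every $\omega$ in the interval case.*

A function with many zeros in $J$ is very small on $J$, unless some coefficient is very large. With only two moments, such coefficients cannot be ruled out at the required probability level. We remove them with Rolle's theorem, which loses at most one zero for each of them.

### 4.1. Large coefficients

Let $\omega'$ be an independent copy of $\omega$. Fix $\tau\ge1$ such that
$$\chi=(\omega-\omega')\mathbf 1_{\{|\omega|,|\omega'|\le\tau\}}$$
is not almost surely zero. Call $j$ *large* if $a_j|\omega_j|>\tau$, and *small* otherwise. The *range* of a large index is
$$\rho_j=1+10\sqrt{\log(a_j|\omega_j|)}.$$
Let $\mathcal F$ be the $\sigma$-field that records the large indices and their coefficients.

For a large index we have $e^{\lambda\rho_j}\le C_\lambda a_j^2\omega_j^2$. Moreover, $\sum a_j^2\le C\sqrt n$, and $a_j\to0$ as $\min(j,n-j)\to\infty$. Hence, for every $\lambda>0$,
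$$\log\mathbb E\exp\Big(\lambda\sum_{j\text{ large}}\rho_j\Big)\le C_\lambda\sum_ja_j^2\,\mathbb E\big[\omega^2;\,|\omega|>1/a_j\big]=o(\sqrt n).\tag{4.1}$$

Let $B^\pm_{\rm sm}$ be the part of $B^\pm$ carried by the small indices. For a window $\Delta$ put
$$A_\Delta=\max_\pm\|B^\pm_{\rm sm}\|_\Delta+\#\{j\text{ large}:t_j\in\Delta\}.$$
These variables are independent. On $\Delta$, the increments of $B^\pm_{\rm sm}$ are independent and bounded by $\tau$. Their variances, the absolute values of their means, and the probabilities of being large each have sum at most $\sum_{t_j\in\Delta}a_j^2\le C$. Doob's inequality for exponential martingales therefore gives $\mathbb E[e^{A_\Delta}]\le C_\tau$. It follows that, for all $\lambda,\varepsilon>0$ and $L_0$ large enough,
$$\mathbb E\exp\Big(\lambda\sum_\Delta(\log A_\Delta)^2\,\mathbf 1_{\{A_\Delta>e^{L_0^2}\}}\Big)\le e^{\varepsilon\sqrt n}.\tag{4.2}$$

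### 4.2. A single crowded interval

By the symmetry $j\leftrightarrow n-j$, it suffices to consider $J=[\mu-L,\mu]\subset[0,T/2]$. Note that $t\le m'(t)\le2t$ on $[0,T/2]$. Put
$$J'=[\mu-L/2,\mu],\qquad D=\lfloor L^2/10\rfloor,\qquad\nu=2\lfloor\mu/L\rfloor.$$
At least $\mu L/4-1\ge\nu D$ consecutive indices satisfy $t_j\in J'$. Let $j_0$ be the first of them.

Let $\Gamma_J$ be the set of large indices $i$ with $\operatorname{dist}(t_i,J)\le\rho_i$, and let $r=|\Gamma_J|$. Define the $\mathcal F$-measurable polynomial
$$w(u)=\prod_{i\in\Gamma_J}\frac{u-i}{|i-j_0|+\nu D},$$
and put
$$F_V^\pm(z)=\sum_{t_j\in V}(\pm1)^jw(j)\,\omega_j\phi_j(z).$$
Finally, let $\Sigma_\nu$ be a sum of $\nu/2$ independent copies of $\chi$, and let
$$q(L,\nu)=\mathbb E\exp\big(-L^2\Sigma_\nu^2/(2\nu)\big).$$

**Lemma 4.2.** *There is an absolute constant $C_1$ such that, if $r\le D/8$ and $V\supset J$, then*
$$\mathbb P\Big(\sup_J|F_V^\pm|\le e^{-C_1L^2}\ \Big|\ \mathcal F\Big)\le2\,q(L,\nu)^{D/2}.$$

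*Proof.* The proof has three steps.

*Step 1: many well-conditioned bases.* Let $y(t)=\big(\tan(t/\sqrt n)/\tan(\mu/\sqrt n)\big)^\nu$. On $J'$ we have $(\log y)'=2\nu/m'\ge1/L$, so $y(J')\supset[e^{-1/2},1]$. Choose $s_1,\dots,s_D\in J'$ so that the values $y(s_i)$ are equally spaced in $[e^{-1/2},1]$. Let $v_j=(\phi_j(s_i))_{i\le D}\in\mathbb R^D$.

For $0\le b<\nu$, consider the progression $\mathcal P_b=\{j_0+b+\nu l:0\le l<D\}$. For real numbers $c_l$,
$$\sum_lc_l\,\phi_{j_0+b+\nu l}(t)=\frac{\phi_{j_0+b}(t)}{\phi_{j_0+b}(\mu)}\sum_lc_l\,\phi_{j_0+b+\nu l}(\mu)\,y(t)^l.$$
By (2.1), $e^{-2L^2}\le K\le1$ on $J'\times J'$. Also $a_j\ge c\mu^{-1/2}$ for $t_j\in J'$. By Lagrange interpolation, the coefficients of a polynomial of degree less than $D$ are at most $C^D$ times its largest absolute value at the points $y(s_i)$. Hence the matrix with columns $v_j$, $j\in\mathcal P_b$, has least singular value at least $e^{-CL^2}\mu^{-1/2}$.

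*Step 2: the weights.* Remove from $\mathcal P_b$ the indices at distance less than $\nu$ from $\Gamma_J$. There are at most $2r\le D/4$ of them. The remaining indices are small and satisfy $|w(j)|\le1$. For each $i\in\Gamma_J$, summing over the remaining indices gives
$$\sum_j\log\frac{|i-j_0|+\nu D}{|j-i|}\le\sum_j\log\Big(1+\frac{2\nu D}{|j-i|}\Big)\le2\sum_{l=1}^D\log\Big(1+\frac{2D}l\Big)\le CD.$$
By Markov's inequality, $\mathcal P_b$ contains a set $\mathcal P_b'$ of at least $D/2$ small indices with $|w(j)|\ge e^{-CL^2}$. The matrix with columns $w(j)v_j$, $j\in\mathcal P_b'$, therefore has least singular value at least $e^{-CL^2}\mu^{-1/2}$, with a larger $C$.

*Step 3: the Fourier bound.* Given $\mathcal F$, the small coefficients are independent. The law of each dominates the restriction of the law of $\omega$ to $[-\tau,\tau]$. Its characteristic function therefore has modulus at most $\psi^{1/2}$, where $\psi(u)=\mathbb E\cos(u\chi)$.

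Let $\delta=\sqrt De^{-C_1L^2}$, and let $Z$ be a standard Gaussian vector in $\mathbb R^D$. We have
$$\mathbf 1_{\{|v|\le\delta\}}\le2e^{-|v|^2/(2\delta^2)}=2\,\mathbb E\,e^{i\langle Z,v\rangle/\delta}.$$
Apply this to $v=(F_V^\pm(s_i))_{i\le D}$, and put $Z_j=w(j)\langle Z,v_j\rangle/\delta$. By Hölder's inequality, the probability in the lemma is at most
$$2\,\mathbb E\prod_b\prod_{j\in\mathcal P_b'}\psi(Z_j)^{1/2}\le2\prod_b\Big(\mathbb E\prod_{j\in\mathcal P_b'}\psi(Z_j)^{\nu/2}\Big)^{1/\nu}.$$

Since $\nu\ge\mu/L$, Step 2 allows us to choose $C_1$ so that the covariance matrix of $(Z_j)_{j\in\mathcal P_b'}$ is at least $L^2/\nu$ times the identity. This vector is then the sum of $(LZ_j'/\sqrt\nu)_j$, with independent standard Gaussian $Z_j'$, and an independent Gaussian vector. For every real $u$,
$$\mathbb E\,\psi(u+LZ_j'/\sqrt\nu)^{\nu/2}=\mathbb E\big[\cos(u\Sigma_\nu)\,e^{-L^2\Sigma_\nu^2/(2\nu)}\big]\le q(L,\nu).$$
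So each of the $\nu$ expectations above is at most $q(L,\nu)^{D/2}$. ∎

Call $J$ *tame* if $r\le D/8$ and $A_\Delta\le e^{L^2+\operatorname{dist}(\Delta,J)}$ for every window $\Delta$.

**Lemma 4.3.** *There are absolute constants $\kappa$ and $C_2$ with the following property. Let $J^*$ be the union of the windows within distance $C_2L$ of $J$. If $J$ is tame and $X^\pm$ has at least $\kappa L^2$ zeros in $J$, then $\sup_J|F^\pm_{J^*}|\le e^{-C_1L^2}$.*

*Proof.* The operator $P\mapsto xP'-iP=x^{i+1}(x^{-i}P)'$ multiplies the coefficient of $x^j$ by $j-i$. It does not lower the order of vanishing at $0$. By Rolle's theorem, it loses at most one zero in an interval of either open half-line. Therefore $F^\pm:=F^\pm_{[0,T]}$ has at least $(\kappa-1)L^2$ zeros in $J$.

Let $\Delta$ be a window, and let $d=\operatorname{dist}(\Delta,J)$. For $s\in\Delta$,
$$|m(s)-j_0|\le2(\mu+d+1)(L+d+1)\le C\nu D(1+d/L)^2,$$
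and so
$$|w(m(s))|\le\big(C(1+d/L)\big)^{2r}\le e^{CL^2+2Ld}.$$
Since $w$ has degree $r$, the total variation of $w\circ m$ on $\Delta$ is at most $2r$ times this bound. A large index with $t_j\in\Delta$ and $w(j)\ne0$ has $\rho_j<d+1$, and hence $a_j|\omega_j|\le e^{d^2/100}$.

Let $z$ lie in the disk of radius $2L$ concentric with $J$. By the relation $F_\Delta^\pm(-z)=F_\Delta^\mp(z)$, we may assume that $\operatorname{Re}z\ge0$. We have $\operatorname{dist}(\operatorname{Re}z,\Delta)^2\ge d^2/2-4L^2$. Apply Lemma 2.1(1), using summation by parts for the small indices and bounding the large ones one at a time. This gives
$$|F_\Delta^\pm(z)|\le A_\Delta\exp\Big(CL^2+2Ld+\frac{d^2}{100}-\frac{d^2}{10}\Big)\le e^{C'L^2-d^2/20}.\tag{4.3}$$

Thus $|F^\pm|\le e^{CL^2}$ on the disk. Dividing out the zeros in $J$ and using the maximum principle gives
$$\sup_J|F^\pm|\le e^{CL^2}(2/3)^{(\kappa-1)L^2}.$$
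By (4.3), $\sup_J|F^\pm-F^\pm_{J^*}|\le e^{CL^2-C_2^2L^2/20}$. It remains to take $\kappa$ and $C_2$ large. ∎

### 4.3. Proof of Proposition 4.1

Consider the maximal crowded intervals. If one of them has the largest length in $\mathcal D$, then its squared length is at least $M_n$. Otherwise, each has a parent that is not crowded, so it contains fewer than $8\kappa L^2$ zeros of $X^+$ and $X^-$ together. In both cases,
$$\min(N^{\rm cr},M_n)\le8\kappa\sum_{J\text{ maximal}}L_J^2.$$

Call a family *separated* if its sets $J^*$ are disjoint. Select a separated family $\mathcal J$ of maximal crowded intervals greedily, in order of decreasing length. Each rejected interval lies within distance $CL_J$ of a selected interval $J$ that is at least as long. Maximal intervals do not overlap, so the squared lengths of those attached to $J$ add up to at most $CL_J^2$. Hence, for an absolute constant $C_3$,
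$$2\min(N^{\rm cr},M_n)\le C_3\sum_{J\in\mathcal J}L_J^2.\tag{4.4}$$

We first treat the intervals that are not tame. A large index $j$ belongs to at most $C\rho_j$ of the sets $\Gamma_J$ with $J\in\mathcal J$. If $A_\Delta>e^{L_J^2+\operatorname{dist}(\Delta,J)}$, then both $L_J^2$ and $\operatorname{dist}(\Delta,J)$ are less than $\log A_\Delta$. Therefore
$$\sum_{J\in\mathcal J\text{ not tame}}L_J^2\le C\sum_{j\text{ large}}\rho_j+C\sum_\Delta(\log A_\Delta)^2\,\mathbf 1_{\{A_\Delta>e^{L_0^2}\}}.\tag{4.5}$$

For $J\in\mathcal D$, let $\mathcal E_J$ be the event that $|\Gamma_J|\le D/8$ and $\sup_J|F^\pm_{J^*}|\le e^{-C_1L^2}$ for at least one sign. By Lemma 4.3, $\mathcal E_J$ occurs for each tame $J\in\mathcal J$.

Divide the intervals of $\mathcal D$ that meet $S$ into two classes. The *outer* intervals are those within distance $\varrho_n$ of $\{0,T\}$, and the rest are *inner*. Let $Y$ be the maximum of $C_3\sum L_J^2$ over separated families of outer intervals for which all the events $\mathcal E_J$ occur. Define $Y_{\rm in}$ in the same way for inner intervals. Let $Y'$ be the sum of $Y_{\rm in}$ and $C_3$ times the right side of (4.5). Then (4.4) gives $2\min(N^{\rm cr},M_n)\le Y+Y'$.

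Given $\mathcal F$, the events $\mathcal E_J$ of a separated family are independent. For outer intervals they are also conditionally independent of $\mathcal B$. Summing over all separated families,
$$\mathbb E[e^{\lambda Y}\mid\mathcal F\vee\mathcal B]\le\prod_{J\text{ outer}}\Big(1+4e^{\lambda C_3L^2}q(L,\nu)^{D/2}\Big).\tag{4.6}$$
The same bound holds for $\mathbb E[e^{\lambda Y_{\rm in}}]$, with the product taken over inner intervals. If all terms in such a product are at most $1+4e^{-c'L^2}$ for a fixed $c'>0$, then the product is at most $e^{\varepsilon\sqrt n}$ once $L_0$ is large.

By the central limit theorem, $q(L,\nu)\to0$ when both $L$ and $\nu$ tend to infinity. For inner intervals, $\nu\ge\varrho_n/(2\sqrt{M_n})\to\infty$. Hence, for any given $\lambda$, we have $\mathbb E[e^{\lambda Y_{\rm in}}]\le e^{\varepsilon\sqrt n}$ when $L_0$ and $n$ are large. Together with (4.1), (4.2), and Hölder's inequality, this proves the bound for $Y'$.

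For fixed $\nu$, we have $q(L,\nu)\to\mathbb P(\Sigma_\nu=0)$ as $L\to\infty$. This limit is at most the mass of the largest atom of $\chi$. Fix $q_0<1$ greater than that mass. Then $q(L,\nu)\le q_0$ for all $\nu$ once $L_0$ is large. So (4.6) gives the bound for $Y$ whenever
$$\lambda<\frac{\log(1/q_0)}{21\,C_3}.$$

If $\omega$ has no atoms, the only possible atom of $\chi$ has mass $1-\mathbb P(|\omega|\le\tau)^2$. We can then make $q_0$ arbitrarily small by increasing $\tau$, and so $\lambda_*=\infty$. In the interval case there are no outer intervals, so $Y=0$. ∎

## 5. Upper bounds

Put $\widetilde N=\min(N,M_n)$. We have $\widetilde N\le2\kappa_0(T+1)+Y+Y'$. For Gaussian $\omega$, Proposition 4.1 and the Cauchy–Schwarz inequality give $\mathbb E[e^{\lambda\widetilde N}]\le e^{C_\lambda\sqrt n}$ for every $\lambda$. Comparing with Proposition 3.4, we get $\lambda x-I(x)\le C_\lambda$ for all $x>0$. Hence $\Lambda$ is finite, and therefore continuous, on $\mathbb R$. It also follows that $I(x)/x\to\infty$.

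### 5.1. Exponential moments

**Proposition 5.1.** *For every real $\lambda<\lambda_*$,*
$$\limsup_{n\to\infty}\frac1{E_n}\log\mathbb E[e^{\lambda\widetilde N}]\le\Lambda(\lambda).\tag{5.1}$$
*Moreover,*
$$\lim_{x\downarrow0}\limsup_{n\to\infty}\frac1{E_n}\log\mathbb P(N\le xE_n)\le-\pi\theta_\infty.\tag{5.2}$$

*Proof.* Fix $\varepsilon>0$ and $p>1$ with $p\lambda<\lambda_*$, and let $p'$ be the conjugate exponent. If $\lambda>0$, apply Proposition 4.1 with the parameters $p\lambda$ and $2p'\lambda$. This fixes $\kappa_0$. If $\lambda\le0$, and for (5.2), we do not use Section 4 and simply put $\kappa_0=1$.

Let $\ell$ be a large integer and $g=\lceil\ell^{2/3}\rceil$. Cover all but a length $O(n^{1/3})$ of $S$ by disjoint blocks $Q\subset S\cap[n^{1/3},T-n^{1/3}]$ of length $\ell$ with integer endpoints. The core $Q^\circ$ is obtained by removing a length $g$ from each end of $Q$.

Let $Z_Q^\pm$ be the number of zeros of $X_Q^\pm$ in $Q^\circ$ if this number is at most $2\kappa_0\ell$, and let $Z_Q^\pm=\ell/\pi$ otherwise. Let $Z$ be the sum of the $Z_Q^\pm$ over all blocks and the signs in use. It has $(\pi+o(1))E_n/\ell$ terms and is $\mathcal B$-measurable.

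*Step 1: bad blocks.* Call $Q$ *bad* if, for some sign, one of the following holds:

* $X_Q^\pm$ is not $\delta_g$-regular on $Q^\circ$;
* some window $\Delta$ outside $Q$ has $\|B^\pm\|_\Delta>e^{\operatorname{dist}(\Delta,Q^\circ)^2/20}$.

Let $n_{\rm bad}$ be the number of bad blocks. We claim that, for every $u>0$, if $\ell$ and then $n$ are large,
$$\mathbb E[e^{u\ell n_{\rm bad}}]\le e^{\varepsilon\sqrt n}.\tag{5.3}$$
By the Cauchy–Schwarz inequality, we may treat the two kinds of bad blocks separately.

Events of the first kind are independent. By Lemmas 2.1(3) and 2.2(1), each has probability at most $e^{-cg^2}$ for large $n$. This suffices because $\ell=o(g^2)$.

For the second kind, let $A=\max_\pm\|B^\pm\|_\Delta$. The blocks made bad by $\Delta$ have total length at most $C(\ell+\sqrt{\log A})\mathbf 1_{\{A>e^{g^2/20}\}}$. Since $\mathbb E[A^2]\le C$, the exponential moment of order $u$ of this quantity is at most $1+C_ue^{Cu\ell-g^2/20}$. Different windows are independent, and (5.3) follows.

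If $Q$ is not bad, then (2.2) gives $\|X^\pm-X_Q^\pm\|_{C^1(Q^\circ)}\le\delta_g$. So $X^\pm$ and $X_Q^\pm$ have equally many zeros in $Q^\circ$. If there are more than $2\kappa_0\ell$ of them, at least half lie in crowded intervals. Therefore, for large $n$,
$$Z-C\kappa_0\ell n_{\rm bad}\le\widetilde N\le Z+Y+Y'+C\kappa_0\big(\ell n_{\rm bad}+gT/\ell+n^{1/3}\big).\tag{5.4}$$
The right inequality is needed only when $\lambda>0$.

*Step 2: one block.* Put $R=\ell-2g$. By Lemma 2.1(3), the translated functions $X_Q^\pm$ converge in law to independent copies of $G_{[0,\ell]}$, uniformly in $Q$. By Lemma 2.2(1), as $n\to\infty$, each sign contributes to $\mathbb E[e^{p\lambda Z}]$ a factor of at most
$$\mathbb E\big[e^{p\lambda N_W(R)};\,N_W(R)\le2\kappa_0\ell\big]+e^{p\lambda\ell/\pi}+e^{2p|\lambda|\kappa_0\ell-cg^2}+o(1)$$
per block. In the first term, $\pi N_W(R)/R$ ranges over a compact set. Cover this set by finitely many neighborhoods from the definition of $I_0$, and recall that $\Lambda(p\lambda)\ge p\lambda$. For large $\ell$, the whole expression is then at most $\exp\big(\frac\ell\pi(\Lambda(p\lambda)+\varepsilon)\big)$. Since the blocks are independent,
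$$\mathbb E[e^{p\lambda Z}]\le\exp\big(E_n\Lambda(p\lambda)+C\varepsilon\sqrt n\big).$$

*Step 3: conclusion.* If $\lambda>0$, conditioning on $\mathcal B$ gives the same bound for $\mathbb E[e^{p\lambda(Z+Y)}]$. For either sign of $\lambda$, Hölder's inequality together with (5.3) and (5.4) now gives
$$\mathbb E[e^{\lambda\widetilde N}]\le\exp\big(E_n\Lambda(p\lambda)/p+C\varepsilon\sqrt n\big).$$
Letting $\varepsilon\to0$ and $p\to1$ proves (5.1).

For (5.2), let $Z'$ be the number of nonzero terms in $Z$. Then $N\ge Z'-2n_{\rm bad}$. Fix $u>\theta_\infty$. As in Step 2, each term contributes to $\mathbb E[e^{-pu\ell Z'}]$ a factor of at most
$$\mathbb P(N_W(R)=0)+e^{-cg^2}+e^{-u\ell}+o(1)\le e^{-(\theta_\infty-\varepsilon)\ell}.$$
By Hölder's inequality, (5.3), and Markov's inequality,
$$\mathbb P(N\le xE_n)\le\exp\big((u\ell x-\pi\theta_\infty/p)E_n+C\varepsilon\sqrt n\big).$$
Let $x\to0$, then $\varepsilon\to0$ and $p\to1$. ∎

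### 5.2. Proofs of Theorems 1.1, 1.2, and 1.4

Define $x_*=\sup\{x:I'(x+)<\lambda_*\}$. Suppose that $k/E_n\to x<x_*$. Then $k<M_n$ for large $n$, so (5.1) and Markov's inequality give
$$\limsup_{n\to\infty}\frac1{E_n}\log\mathbb P(N=k)\le-\sup_{\lambda<\lambda_*}(\lambda x-\Lambda(\lambda))=-I(x).\tag{5.5}$$
For the last equality, take $\lambda=I'(x+)$ if $x>0$, and let $\lambda\to-\infty$ if $x=0$.

*Proof of Theorem 1.1.* We have already shown that $I$ is finite, convex, continuous, and superlinear, and that $I(1)=0$.

Let $\varepsilon>0$. By (EC), $I_0$ is bounded away from zero on $\{|x-1|\ge\varepsilon\}$. Since $I_0\ge I$ is superlinear, there is $c>0$ such that $I_0(x)\ge c(|x-1|-\varepsilon)$ for all $x$. The right side is convex, so it is also a lower bound for $I$. Hence $I(x)>0$ for $x\ne1$.

By Lemma 2.2(3), $I(0)\le\pi\theta_\infty$. Comparing (5.2) with Proposition 3.4 for small positive $x$ gives $I(0+)\ge\pi\theta_\infty$. Thus $I(0)=\pi\theta_\infty$.

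Finally, take Gaussian $\omega$, for which $x_*=\infty$, and a tile $\mathcal U$ from Lemma 3.3(3). Compare (3.2) with (5.5), and let the weight of $\mathcal U$ tend to $1$. This gives
$$I(x(\mathcal U))\le\gamma(\mathcal U)<\varepsilon(x(\mathcal U)-1).$$
By convexity, $0\le I'(1+)\le\varepsilon$. Hence $I'(1+)=0$. ∎

*Proof of Theorems 1.2 and 1.4.* The right derivative of a convex function is right-continuous, and $I'(1+)=0<\lambda_*$. Hence $x_*>1$. If $\omega$ has no atoms, or in the interval case, then $\lambda_*=\infty$ and so $x_*=\infty$.

Since $I(0)=\pi\theta_\infty$, Proposition 3.4 and (5.5) show that $E_n^{-1}\log\mathbb P(N=k)\to-I(x)$ whenever $k/E_n\to x<x_*$, subject to the parity condition. Uniformity follows by passing to subsequences and using the continuity of $I$. ∎

## 6. Coefficients with atoms

### 6.1. A periodic pattern with many zeros

**Lemma 6.1.** *There are absolute constants $p\in\mathbb N$ and $c>0$ with the following property. Fix real numbers $u\ne v$ and $y>0$, and let $r_0=y\sqrt n$. Suppose that*
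$$\omega_j=\frac{u+v}2+(-1)^{j+\lfloor j/p\rfloor}\,\frac{u-v}2\quad(j\le4r_0),\qquad|\omega_j|\le j\quad(j>4r_0).$$
*For large $n$, the polynomial $P_n$ has at least $cr_0$ zeros in $\big[-\sqrt{2r_0/n},-\sqrt{r_0/n}\,\big]$.*

*Proof.* Let $r\in[r_0,2r_0]$, and put
$$f(s)=(2\pi r)^{1/4}e^{-r/2}\Big(\frac{\Gamma(n+1)}{\Gamma(s+1)\Gamma(n-s+1)}\Big)^{1/2}\Big(\frac rn\Big)^{s/2}.$$
Then $P_n(-\sqrt{r/n})$ is a positive multiple of $\sum_j(-1)^j\omega_jf(j)$. By Stirling's formula, uniformly in $r$ and in complex $|\zeta|\le3/4$,
$$f(r(1+\zeta))=(1+o(1))\,A(\zeta)\,e^{r\Phi(\zeta)},$$
where
$$\Phi(\zeta)=\tfrac12\big(\zeta-(1+\zeta)\log(1+\zeta)\big),\qquad A(\zeta)=(1+\zeta)^{-1/4}e^{-r^2(1+\zeta)^2/(4n)}.$$
Here $\log A$ is bounded, $|\Phi'|\le1$, and $\Phi(\zeta)<0$ for real $\zeta\ne0$. The constants in the $O$-terms below may depend on $u,v,y,p$, but the exponents $c$ are absolute.

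Let $s_1$ and $s_2$ be half-integers nearest to $r/2$ and $3r/2$. The sequence $f(j)$ increases for $j<s_1$ and decays geometrically for $j>s_2$. So these indices contribute $O(e^{-cr})$.

Put $\theta_0=\pi/p$. For $s_1<j<s_2$, the sequence $(-1)^j\omega_j$ is a fixed linear combination of exponentials $e^{\pm ij\theta}$, with $\theta=\theta_0$ or $\theta\in[2\theta_0,\pi]$. The coefficient of $e^{ij\theta_0}$ is nonzero.

Let $f_\theta(s)=f(s)e^{is\theta}$, and let $\gamma_\pm$ be the upper and lower semicircles from $s_1$ to $s_2$. By the residue theorem,
$$\sum_{s_1<j<s_2}f_\theta(j)-\int_{s_1}^{s_2}f_\theta(s)\,ds=\int_{\gamma_+}\frac{f_\theta(s)\,ds}{e^{-2\pi is}-1}+\int_{\gamma_-}\frac{f_\theta(s)\,ds}{e^{2\pi is}-1}.$$
For $0\le\theta\le\pi$, the integrands on the right are $O\big(e^{r(\Phi(\operatorname{Re}\zeta)-2|\operatorname{Im}\zeta|)}\big)$. Hence the right side is $O(e^{-cr})$.

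The function $\Phi(\zeta)+i\theta_0(1+\zeta)$ has a saddle point at $\zeta_0=e^{2i\theta_0}-1$, where its value is $\zeta_0/2$. Move the remaining integral to the horizontal line through $\zeta_0$. For large $p$, the two vertical segments contribute $O(e^{-cr})$. On the horizontal segment the real part of the exponent is strictly concave, since $\operatorname{Re}\Phi''<0$. Laplace's method gives
$$\int_{s_1}^{s_2}f_{\theta_0}(s)\,ds=(1+o(1))\sqrt{4\pi r(1+\zeta_0)}\,A(\zeta_0)\,e^{r\zeta_0/2}+O(e^{-cr}).$$
We have $\operatorname{Re}\zeta_0/2=-\sin^2\theta_0$. Fix $p$ so large that this main term dominates all the errors $O(e^{-cr})$. For $\theta\ge2\theta_0$, the integrand on the same horizontal segment is smaller by a factor of at most $e^{-r\theta_0\sin2\theta_0}$. So these frequencies are negligible.

Thus $P_n(-\sqrt{r/n})$ is a positive multiple of $\cos\vartheta(r)+o(1)$, where $\vartheta$ is continuous and $\vartheta(r)=\frac r2\sin2\theta_0+O(1)$. It changes sign at least $cr_0$ times as $r$ runs from $r_0$ to $2r_0$. ∎

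### 6.2. Proof of Theorem 1.3

In (1), the lower bound follows from Theorem 1.2. The upper bound follows from (5.1) with $\lambda=I'(x+)\ge0$.

For the upper bound in (1.3), choose $0<\lambda<\lambda_*$ with $\lambda\le I'(\frac32+)$. Then $\Lambda(\lambda)\le3\lambda/2$, so $\lambda x-\Lambda(\lambda)\ge\lambda x/4$ for $x\ge2$. Now apply (5.1).

For the lower bound, suppose first that $u\ne v$ are atoms of $\omega$. Apply Lemma 6.1 with $y=x/c$. The prescribed coefficients take only the values $u$ and $v$, so the pattern has probability at least $e^{-Cx\sqrt n}$. By Chebyshev's inequality, the condition on the other coefficients has probability tending to one. If instead $0$ is an atom, we require the first $\lceil x\sqrt n\rceil$ coefficients to vanish. This proves (1.3).

In both constructions we may also require $\omega_n\ne0$, so that $N_n\equiv n\pmod2$. By the upper bound in (1.3), values $N_n>x'\sqrt n$ are negligible when $x'$ is large. Hence some $k\in[x\sqrt n,x'\sqrt n]$ with $k\equiv n\pmod2$ satisfies
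$$\mathbb P(N_n=k)\ge e^{-(Cx+o(1))\sqrt n}.$$
For large $x$ we have $I(k/\sqrt n)\ge I(x)>Cx$, so (1.2) fails. ∎

## 7. Proof of Theorem 1.5

We now take $T=\sqrt n$ and
$$\phi_j(t)=\frac{e^{-t^2/2}t^j}{\sqrt{j!}},\qquad m(t)=t^2,\qquad K(z,s)=(z/s)^{s^2}e^{(s^2-z^2)/2},$$
so that $X^\pm(t)=e^{-t^2/2}W_n(\pm t)$. This kernel is the pointwise limit of the elliptic one, so Lemma 2.1(1) holds on $[0,\infty)$. Parts (2) and (3) follow as before from Stirling's formula and (2.1), which remains valid. Lemmas 3.1 and 3.2 hold with the same proofs.

The proof of (5.1) for $\lambda\le0$ uses only Lemmas 2.1 and 2.2. It therefore gives the upper bound (5.5) for $x\le1$.

For the lower bound we repeat the proof of Proposition 3.4, changing only the right end. Let $r=4\lfloor n^{1/3}\rfloor$, $T'=\sqrt{n-r}=T-o(1)$, and $V=(U,T']$. For a small fixed $\varepsilon>0$, require
$$|\omega_{n-i}-\alpha_i|<\varepsilon\quad(0\le i<r),\qquad\omega_n\ge\omega_{n-1}.$$
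This has probability $e^{-O(n^{1/3})}$. For both signs, the sequence $((\pm1)^i\omega_{n-i})_{i<r}$ has nonnegative partial sums and total sum at least $cr$. Its sum over any interval of indices is at least $-C$. Put
$$H^\pm(t)=\sum_{i<r}(\pm1)^i\omega_{n-i}\phi_{n-i}(t),$$
so that $X^\pm=X^\pm_{[0,T']}+(\pm1)^nH^\pm$.

Let $t\le T$. The weights $\phi_{n-i}(t)$ are unimodal in $i$ and are $O(n^{-1/4})$. Summing over their level sets gives $H^\pm(t)\ge-o(1)$. Also, $H^\pm$ is $o(1)$ in $C^1$ for $t\le T'-\log n$. By Lemmas 3.1 and 3.2, the functions $X^\pm$ have exactly $k$ zeros in $[0,T]$ in total.

Let $t\ge T$. The weights are now nonincreasing in $i$, so summation by parts gives
$$H^\pm(t)\ge cr\,\phi_{n-r}(t)\ge cn^{1/12}K(t,T').$$
The ratio $K(t,s)/K(T',s)$ increases on $0\le s\le T'$ and is at most $K(t,T')$. A piece at distance $d$ from $T'$ has norm at most $C(1+d^3)$. By Lemma 2.1(1),
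$$|X^\pm_{[0,T']}(t)|\le CK(t,T')\sum_{d\ge0}(1+d^3)e^{-d^2/6}\le CK(t,T').$$
So $X^\pm$ has no zeros in $[T,\infty)$ for large $n$. Thus $W_n$ has exactly $k$ real zeros, and (3.2) holds with $E_n=2\sqrt n/\pi$. We conclude as in Section 5.2. ∎
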